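\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\tensor}{\otimes}
\newcommand{\perf}{{\mathrm{perf}}}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{conj}{Degree Conjecture}
\newtheorem*{questions}{Questions}

\begin{document}

\title[The Degree Conjecture in positive characteristic]{On the Degree
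Conjecture of Griffiths and Harris in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Degree Conjecture of Griffiths and Harris is false in
characteristic $2$, in every even degree $d$: each hypersurface of degree
$d$ in $\bbP^4$ carries a $1$-cycle of degree $d/2$. The ACM Degree
Conjecture of Mohan Kumar, Rao and Ravindra fails as well. In
characteristic $p$ we find $1$-cycles of degree $d/p$ on all hypersurfaces
of degree $d$ in $\bbP^n$ with $p\mid d$ and $n\geq 2p$, and this is
optimal for a set of degrees of positive density. If $p^e\mid d$, we find
cycles of any given dimension and of degree $d/p^e$ once $n$ exceeds a bound
independent of $d$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the weakest of the conjectures that Griffiths
and Harris \cite{GH} proposed as analogues of the Noether--Lefschetz theorem.

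\begin{conj}[Griffiths and Harris]
On a very general hypersurface $X\subset\bbP^4$ of degree $d\geq 6$, every
curve has degree divisible by $d$.
\end{conj}

Their strongest conjecture, that every curve on $X$ is cut out by a surface
in $\bbP^4$, was refuted by Voisin \cite{Vo}. Mohan Kumar, Rao and Ravindra
\cite{MRR} explained her examples by means of arithmetically Cohen--Macaulay
(ACM) vector bundles. They also restated the Degree Conjecture as the
\emph{ACM Degree Conjecture}: $d$ divides $\deg c_2(E)$ for every
indecomposable ACM bundle $E$ on $X$.

The evidence for the Degree Conjecture has been positive. Koll\'ar and van
Geemen \cite{BCC} obtained partial divisibility by degenerating $X$, and
their results were sharpened in \cite{DHS} and carried over to number fields
in \cite{To}. Paulsen \cite{Pa} proved the conjecture over $\bbC$ for a set
of degrees of positive density, all prime to $6$. He also formulated its
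analogue for subvarieties of positive dimension of hypersurfaces of degree
$d\geq 2n-2$ in $\bbP^n$, and proved it for a set of degrees of positive
density, all prime to $(n-1)!$.

These conjectures were made over $\bbC$, but they make sense over any
uncountable algebraically closed field, and the degeneration method works
there too (see \S\ref{exact}). The main result of this note is that they are
false in positive characteristic. In characteristic $2$, let $f$ be a
general form of even degree $d$ in $x_0,\dots,x_4$, and denote partial
derivatives by subscripts. We show that the complete intersection curve
\begin{equation}\label{curve}
f=f_4=f_2f_{34}+f_3f_{24}=0
\end{equation}
is twice an effective cycle (Theorem \ref{two}). For example, every sextic
threefold in characteristic $2$ carries an effective $1$-cycle of degree
$135$. The Frobenius direct image of $\Oh_X$ violates the ACM Degree
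Conjecture (Corollary \ref{acm}).

The phenomenon occurs in every characteristic $p>0$. If $p\mid d$ and
$n\geq 2p$, then every hypersurface of degree $d$ in $\bbP^n$ carries a
$1$-cycle of degree $d/p$ (Theorem \ref{curves}). In larger dimension, any
prescribed power of $p$ can be removed from the degree, for cycles of any
dimension and for complete intersections (Theorem \ref{general}). The
dimension needed does not depend on the degrees, so this applies to
varieties of general type. In the last section we show that $d/p$ is the
exact answer for a set of degrees of positive density. We do not decide any
new case of the conjecture over $\bbC$. The results do show that a proof of
it in any even degree must break down in characteristic $2$.

The closest earlier work that we know of concerns divisors on curves and
zero-cycles. In characteristic $2$ the divisor of an exact differential on a
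curve is even \cite{Mu}, and (\ref{curve}) is a relative of that fact. Rost
\cite{Ro} used the Frobenius map to divide certain characteristic numbers by
$p$ within the group of degrees of zero-cycles; see also
\cite[Remark 9.2]{Ha}. Theorem \ref{curves} uses a Todd denominator in the
same spirit. The auxiliary spaces in Theorem \ref{general} are modelled on
the varieties of unseparated flags of \cite{HL}.

\section{Main results}

Throughout, $k$ is a perfect field of characteristic $p>0$ and $v_p$ is the
$p$-adic valuation. For a closed subscheme $X\subset\bbP^n_k$ of dimension at
least $j$, let $I_j(X)$ be the greatest common divisor of the degrees of its
$j$-dimensional subvarieties. Thus the degrees of the $j$-cycles on $X$ are
the multiples of $I_j(X)$. For a hypersurface of degree $d$, $I_j(X)$ divides
$d$, and the Degree Conjecture says that $I_1(X)=d$. We write
$\varphi:\bbP^n\to\bbP^n$ for the $k$-morphism which raises each coordinate
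to the $p$-th power.

Let $K=k(c_\alpha)$, where the $c_\alpha$ are the indeterminate coefficients
of a form of degree $d$ on $\bbP^n$. This form defines the \emph{generic}
hypersurface. We denote the perfect closure of $K$ by $K^\perf$.

\begin{lemma}\label{specialize}
Suppose that the generic hypersurface has a $j$-cycle of degree $\delta$
defined over $K^\perf$. Then every hypersurface of degree $d$ in $\bbP^n$
over a perfect field $k'\supset k$ has a $j$-cycle of degree $\delta$. If the
first cycle is effective, the second can be taken effective.
\end{lemma}

\begin{proof}
The cycle is defined over $k(c_\alpha^{1/q})$ for some power $q$ of $p$.
Extend scalars to $k'$, and specialize the variables $c_\alpha^{1/q}$, one
at a time, to the $q$-th roots of the coefficients of the given form. Each
step takes the closure of a cycle over a discrete valuation ring and passes
to the special fibre. This preserves degree and effectivity.
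\end{proof}

\begin{lemma}\label{length}
Let $(R,\fm)$ be an Artinian local ring of characteristic $p$. If $R$ has a
derivation $D$ with $D(\fm)\not\subset\fm$, then $p$ divides the length
of $R$.
\end{lemma}

\begin{proof}
This is a standard argument. After multiplying $D$ by a unit, we have $Dz=1$
for some $z\in\fm$. Put $R_i=z^iR/z^{i+1}R$. Multiplication by $z$ is a
surjection $R_{i-1}\to R_i$, and $D$ induces a map $R_i\to R_{i-1}$. The
composite $R_{i-1}\to R_{i-1}$ is multiplication by $i$. So
$R_{i-1}\cong R_i$ when $p\nmid i$. Hence the length of $R$ is $p$ times the
sum of the lengths of $R_0,R_p,R_{2p},\dots$.
\end{proof}

\begin{thm}\label{two}
Let $p=2$ and let $d$ be even. Every hypersurface $X\subset\bbP^4$ of degree
$d$ carries an effective $1$-cycle of degree
$$ \frac d2\,(d-1)(2d-3).$$
In particular $I_1(X)$ divides $d/2$, and the Degree Conjecture is false in
characteristic $2$ for every even $d\geq 6$.
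\end{thm}

\begin{proof}
By Lemma \ref{specialize}, we may assume that $X$ is the generic
hypersurface $f=0$, over $K^\perf$. Put
$$ g=f_4,\qquad D=f_2\partial_3+f_3\partial_2,\qquad
u=Dg=f_2f_{34}+f_3f_{24},$$
and let $\Gamma$ be the scheme $f=g=u=0$.

We first locate the components of $\Gamma$. At a point of the chart $x_0=1$,
or of the chart $x_1=1$, the values of $f,f_2,f_3,f_4,f_{24},f_{34}$ are
independent linear functions of the coefficients of $f$. So in these charts
$\Gamma$ has dimension at most one, and it meets $f_2=f_3=0$ in a finite set.
At a point of the plane $x_0=x_1=0$ the values of $f$ and $f_4$ are
independent, except at $(0:0:0:0:1)$, which is not on $X$. So $\Gamma$ meets
this plane in a finite set. Therefore $\Gamma$ is a complete intersection
curve of degree $d(d-1)(2d-3)$. Each of its generic points lies in one of the
two charts, and $f_2,f_3$ do not both vanish there.

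Next, the ideal $(f,g,u)$ is stable under $\partial_4$ and $D$. Indeed,
$\partial_i^2=0$ in characteristic $2$, so
$$ \partial_4f=g,\qquad \partial_4g=0,\qquad \partial_4u=2g_2g_3=0.$$
The square $D^2$ is a derivation, and evaluating it on the variables gives
$D^2=f_{23}D$. Hence
$$ Df=2f_2f_3=0,\qquad Dg=u,\qquad Du=f_{23}u.$$

Both derivations kill $x_0$ and $x_1$, so they act on the two charts. Thus
they act on the local ring $(R,\fm)$ of $\Gamma$ at any generic point.
Suppose that both preserve $\fm$. Then they induce derivations of $R/\fm$.
These are linearly independent, because on $(x_2,x_3,x_4)$ they take the
values $(0,0,1)$ and $(f_3,f_2,0)$. But $R/\fm$ is the function field of a
curve over a perfect field, so its derivations form a space of dimension
one. Hence one of the two derivations does not preserve $\fm$, and $R$ has
even length by Lemma \ref{length}.

So the cycle of $\Gamma$ is twice an effective cycle, which has the stated
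degree. This degree is an odd multiple of $d/2$, and $I_1(X)$ also
divides~$d$.
\end{proof}

Recall that a bundle $E$ on a threefold $X$ is ACM if $\HH^i(X,E(\nu))=0$
for $i=1,2$ and all $\nu$, and that a curve $C\subset X$ is ACM if
$\HH^1(X,I_{C/X}(\nu))=0$ for all $\nu$. A second construction gives
counterexamples of this kind.

\begin{cor}\label{acm}
Let $k$ be algebraically closed of characteristic $2$, and let
$X\subset\bbP^4$ be a smooth hypersurface of even degree $d$. Then
\begin{itemize}
\item there is an indecomposable ACM bundle $G$ of rank at most $8$ on $X$
such that $d$ does not divide $\deg c_2(G)$,
\item there is a smooth connected ACM curve $C\subset X$ with
$\deg C\equiv d/2 \pmod d$.
\end{itemize}
\end{cor}

\begin{proof}
Let $X'$ be the smooth hypersurface obtained by taking the square roots of
the coefficients of $X$. Then $\varphi:X'\to X$ is finite and flat of degree
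$8$. The bundle $E=\varphi_*\Oh_{X'}$ is ACM, since
$\HH^i(E(\nu))=\HH^i(\Oh_{X'}(2\nu))$.

Let $h$ denote the hyperplane class on either variety. Both have $c_1=ah$
and $c_2=bh^2$, where $a=5-d$ and $b=d^2-5d+10$. With rational coefficients
$\varphi_*h^i=2^{3-i}h^i$, so Grothendieck--Riemann--Roch gives
$$ \ch(E)\Bigl(1+\frac a2h+\frac{a^2+b}{12}h^2+\cdots\Bigr)
=8+2ah+\frac{a^2+b}{6}h^2+\cdots .$$
Hence $c_1(E)=-2ah$ and $\ch_2(E)=\frac12(a^2-b)h^2$. It follows that
$$ \deg c_2(E)=\frac d2\,(3a^2+b)=\frac d2\,(4d^2-35d+85)
\equiv \frac d2 \pmod d.$$
Since $\Pic X=\bbZ h$, the residue of $\deg c_2$ modulo $d$ is additive in
direct sums and is unchanged by twisting. So some indecomposable summand $G$
of $E$ is as required.

By Kleiman's Bertini theorem \cite{Kl}, for $\nu\gg0$ seven general sections
of $E(\nu)$ become dependent along a smooth curve $C$ of class
$c_2(E(\nu))$. There is an exact sequence
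$$ 0\to\Oh_X^{\,7}\to E(\nu)\to I_{C/X}(t)\to0$$
for some $t$. It shows that $C$ is ACM, and hence connected.
\end{proof}

For general $p$, we replace the surface $f=f_4=0$ by the locus where lines
through a fixed point have contact of order $p$ with $X$.

\begin{thm}\label{curves}
Let $X\subset\bbP^n$ be a hypersurface of degree $d$. If $p\mid d$ and
$n\geq 2p$, then $I_1(X)$ divides $d/p$.
\end{thm}

\begin{proof}
Passing to a linear section, we may assume that $n=2p$. By Lemma
\ref{specialize}, we may assume that $X$ is the generic hypersurface $f=0$,
over $K^\perf$. Write
$$ f=\sum_{a=0}^{p-1}x_0^a\,f_a(x_0^p,x_1,\dots,x_n).$$
Here the subscripts are indices, not derivatives. The $f_a$ are independent
generic forms of degree $d-a$, where the first variable has weight $p$. Let
$W\subset X$ be defined by the vanishing of all the
$f_a(x_0^p,x_1,\dots,x_n)$. It misses $(1:0:\dots:0)$, because $x_0^d$
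occurs in $f_0$.

Consider a point of a chart $x_i=1$ with $i\geq1$. The values of the $f_a$
there, and of their derivatives in the $2p-1$ coordinates other than $x_0$
and $x_i$, are independent linear functions of the coefficients. Matrices of
size $p\times(2p-1)$ drop rank in codimension $p$. So $W$ is a complete
intersection of dimension $p$, and the matrix
$(\partial f_a/\partial x_l)_{l\geq1}$ has rank $p$ on the complement
$W^\circ$ of a finite subset of $W$. In particular $W$ is normal and
connected, hence irreducible.

Let $g_a$ be obtained from $f_a$ by taking the $p$-th roots of its
coefficients. In the weighted projective space $\bbP(p,1,\dots,1)$ with
coordinates $z,y_1,\dots,y_n$, let $V$ be defined by the vanishing of all the
$g_a(z,y_1,\dots,y_n)$. The substitution $x_0=z$, $x_i=y_i^p$ $(i\geq 1)$
takes $f_a(x_0^p,x_1,\dots,x_n)$ to $g_a^p$. So it defines a finite
surjection
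$$ \pi:V\to W,\qquad \pi^*\Oh(1)=\Oh(p).$$
The variety $V$ misses the singular point of the ambient space. For
$l\geq 1$ the substitution takes $\partial f_a/\partial x_l$ to
$(\partial g_a/\partial y_l)^p$. Hence $V^\circ=\pi^{-1}(W^\circ)$ is smooth,
and $\pi$ is flat over $W^\circ$. If $\eta=c_1(\Oh_V(1))$, then
$$ \int_V\eta^p=\frac1p\prod_{a=0}^{p-1}(d-a)=\frac1p\deg W.$$
So $\pi$ has degree $p^{p-1}$.

Write $x/(1-e^{-x})=\sum b_ix^i$. By the theorem of von Staudt and Clausen,
$b_i\in\bbZ_{(p)}$ for $i<p-1$, and $v_p(b_{p-1})=-1$. Since
$W\setminus W^\circ$ is finite, $\CH_1(W^\circ)=\CH_1(W)$. In this group,
tensored with $\bbQ$, Grothendieck--Riemann--Roch gives
\begin{equation}\label{grr}
\pi_*\td_{p-1}(V^\circ)=p^{p-1}\td_{p-1}(W^\circ)
+\sum_{i=1}^{p-1}\ch_i(\pi_*\Oh_{V^\circ})\,\td_{p-1-i}(W^\circ).
\end{equation}
The denominator of $\ch_i$ divides $i!$. So the right side is a combination
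of integral cycles with coefficients in $\bbZ_{(p)}$, and its degree lies in
$I_1(X)\,\bbZ_{(p)}$.

We compute the degree of the left side. In the Grothendieck group,
$$ T_{V^\circ}=\Oh(p)+n\,\Oh(1)-\Oh-\sum_{a=0}^{p-1}\Oh(d-a).$$
Therefore $\td_{p-1}(V^\circ)=t\,\eta^{p-1}$, where
$$ t\equiv b_{p-1}\Bigl(p^{p-1}+n-\sum_{a=0}^{p-1}(d-a)^{p-1}\Bigr)
\pmod{\bbZ_{(p)}}.$$
As $p$ divides $n$, the expression in parentheses is congruent to $1$ modulo
$p$. So $v_p(t)=-1$. The left side of (\ref{grr}) has degree
$$ \int_V t\,\eta^{p-1}\cdot p\eta=t\prod_{a=0}^{p-1}(d-a),$$
whose valuation is $v_p(d)-1$. Hence $v_p(I_1(X))<v_p(d)$. Since $I_1(X)$
divides $d$, the theorem follows.
\end{proof}

We turn to cycles of higher dimension and to higher powers of $p$. The idea
is to ask that an equation vanish, not on a linear space, but only on the
Frobenius neighbourhood of a point in a linear space. The number of
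conditions is then independent of the degree, and the construction can be
iterated.

Let $S$ be a vector bundle of rank $m$ on a smooth variety $B$, and let
$\bbP(S)$ be the bundle of lines in $S$. Let $F$ be the absolute Frobenius of
$B$. The relative Frobenius
$$ \varphi_S:\bbP(S)\to\bbP(F^*S)$$
is a finite flat morphism over $B$, and $\varphi_S^*\Oh(1)=\Oh(p)$. For
$\alpha=(\alpha_1,\dots,\alpha_m)$ we put $|\alpha|=\sum\alpha_i$.

\begin{lemma}\label{roots}
Suppose that $S^\vee$ has a filtration whose quotients are line bundles
$L_1,\dots,L_m$. Then for every integer $a$, the bundle
$\varphi_{S*}\Oh(a)$ has a filtration whose quotients are the line bundles
$$ L_1^{\alpha_1}\tensor\dots\tensor L_m^{\alpha_m}\tensor\Oh(b),
\qquad \alpha\in\{0,\dots,p-1\}^m,\quad |\alpha|+pb=a.$$
\end{lemma}

\begin{proof}
The bundle is associated to the graded module
$\bigoplus_l\Sym^{a+pl}S^\vee$ over $\Sym(F^*S^\vee)$. Choose a local basis
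$y_1,\dots,y_m$ of $S^\vee$ adapted to the filtration. Then the module is
free on the monomials $y^\alpha$ with all $\alpha_i<p$ and
$|\alpha|\equiv a\pmod p$. Order these monomials first by degree and then
lexicographically, with the variables from the smaller subbundles counted as
smaller. The resulting filtration by submodules is preserved by triangular
changes of basis, so it is defined globally. It has the stated quotients.
\end{proof}

\begin{thm}\label{general}
Fix $j\geq0$ and $r,e\geq1$, and put $q=p^e$. There is an integer
$n_0=n_0(p,e,j,r)$ with the following property. If $n\geq n_0$ and
$X\subset\bbP^n$ is a complete intersection of any multidegree
$(d_1,\dots,d_r)$, then
$$ I_j(X)\quad\text{divides}\quad \prod_{\nu=1}^r\frac{d_\nu}{\gcd(d_\nu,q)}.$$
\end{thm}

\begin{proof}
Define integers $m_e<\dots<m_1<m_0$ by
$$ m_e=j+r+1,\qquad m_{i-1}=m_i+r\,p^{\,m_i+\dots+m_e},$$
and let $n_0=m_0-1$.

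\medskip
\emph{A tower of flag bundles.} Let $B_0$ be a point and $T_0=k^{n+1}$. For
$1\leq i\leq e$, let $B_i\to B_{i-1}$ be the bundle of flags of subbundles of
ranks $1,2,\dots,m_i$ in $T_{i-1}$. Let $S_i$ be the largest tautological
subbundle on $B_i$, and put $T_i=F^*S_i$. There are morphisms
$$ \bbP(T_{i-1})\xleftarrow{\ \iota_i\ }\bbP(S_i)
\xrightarrow{\ \varphi_i\ }\bbP(T_i),$$
where $\iota_i$ comes from the inclusion and $\varphi_i=\varphi_{S_i}$. By
induction, $T_i$ is a subbundle of the trivial bundle of rank $n+1$. This
gives morphisms $\rho_i:\bbP(T_i)\to\bbP^n$ with $\rho_i^*\Oh(1)=\Oh(1)$ and
\begin{equation}\label{commute}
\rho_i\circ\varphi_i=\varphi\circ\rho_{i-1}\circ\iota_i .
\end{equation}

Take the $q$-th roots of the coefficients of the equations of $X$. This
gives a section $\sigma_0$ of $E_0=\bigoplus\Oh(d_\nu)$ on
$\bbP(T_0)=\bbP^n$, and $\varphi^e$ maps its zero locus into $X$. Define
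vector bundles
$$ E_i=\varphi_{i*}\iota_i^*E_{i-1}$$
on $\bbP(T_i)$, and let $\sigma_i$ be the section of $E_i$ given by
$\iota_i^*\sigma_{i-1}$. If $\sigma_i$ vanishes at a point, then
$\iota_i^*\sigma_{i-1}$ vanishes at the point above it. So by
(\ref{commute}), $\rho_e$ maps the zero locus of $\sigma_e$ into $X$.

\medskip
\emph{The top Chern class.} Let $H=c_1(\Oh(1))$ on $\bbP(T_e)$. Let
$\xi_i=(\xi_{i1},\dots,\xi_{im_i})$ be the first Chern classes of the graded
pieces of $S_i^\vee$, pulled back to $B_e$. Apply Lemma \ref{roots} and the
projection formula $e$ times. We find that $E_e$ is filtered by line bundles
with first Chern classes
\begin{equation}\label{factors}
bH+\alpha^{(1)}\cdot\xi_1+\dots+\alpha^{(e)}\cdot\xi_e .
\end{equation}
There is one for each choice of $\nu$, of vectors
$\alpha^{(i)}\in\{0,\dots,p-1\}^{m_i}$ and of an integer $b$ such that
$$ d_\nu=|\alpha^{(1)}|+p|\alpha^{(2)}|+\dots+p^{e-1}|\alpha^{(e)}|+qb.$$
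The choice with all $\alpha^{(i)}=0$ occurs exactly when $q\mid d_\nu$, and it
contributes $(d_\nu/q)H$. Let $s\leq r$ be the number of such $\nu$, and let
$\delta$ be the product of the corresponding integers $d_\nu/q$. Then
\begin{equation}\label{euler}
c_{\rm top}(E_e)=\delta H^s(R+HR').
\end{equation}
Here $R'$ is an integral class, and $R\in\CH^*(B_e)$ is the product of the
linear forms $\sum_i\alpha^{(i)}\cdot\xi_i$ over all the other choices.

\medskip
\emph{The class $R$ is nonzero modulo $p$.} We have
$c_l(F^*S)=p^lc_l(S)$, so each $T_i$ has total Chern class $1$ modulo $p$.
The usual presentation of the Chow ring of a flag bundle therefore gives
$$ \CH^*(B_e)/p=A_1\tensor_{\bbF_p}\dots\tensor_{\bbF_p}A_e,$$
where $A_i$ is the quotient of $\bbF_p[\xi_i]$ by the complete symmetric
polynomials of degree greater than $\rank T_{i-1}-m_i$. In particular, $A_i$
agrees with the polynomial ring in degrees up to $r\,p^{\,m_i+\dots+m_e}$.

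The tensor product is graded by $\bbZ^e$. Expand $R$ as a polynomial, and
take its component of lexicographically largest multidegree. This component
is $R_1\cdots R_e$, where $R_i$ is the product of the forms
$\alpha^{(i)}\cdot\xi_i$ over those choices in (\ref{factors}) whose first
nonzero vector is $\alpha^{(i)}$. Each of these forms is nonzero modulo $p$,
and there are at most $r\,p^{\,m_i+\dots+m_e}$ of them. So $R_i\neq0$ in $A_i$
for every $i$, and $R$ is nonzero modulo $p$.

The intersection pairing on an iterated flag bundle over a point is
unimodular. Hence there is a class $\beta\in\CH^*(B_e)$, of degree
complementary to that of $R$, such that $\int_{B_e}R\beta$ is prime to $p$.

\medskip
\emph{The cycle.} Let $Z$ be the localized top Chern class of $\sigma_e$
\cite[\S14.1]{Fu}. It is an integral cycle class on the zero locus of
$\sigma_e$, and its image in $\CH_*(\bbP(T_e))$ is $c_{\rm top}(E_e)$. Put
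$$ \gamma=\rho_{e*}\bigl(H^{r-s}\beta\cap Z\bigr)\in\CH_*(X).$$
This class has dimension $m_e-1-r=j$. By (\ref{euler}),
$$ \deg\gamma=\delta\int_{\bbP(T_e)}H^{m_e-1}\beta\,(R+HR').$$
Since $c(T_e)\equiv1$, we have $H^{m_e}\equiv0$ modulo $p$. So the integral is
congruent to $\int_{B_e}R\beta$, and $v_p(\deg\gamma)=v_p(\delta)$.

Finally, $v_p(\delta)$ is the valuation of $\prod d_\nu/\gcd(d_\nu,q)$. As
$I_j(X)$ divides both $\deg\gamma$ and $\prod d_\nu$, the theorem follows.
\end{proof}

Once the $p$-parts of the degrees are bounded, nothing is left of the
conjectured divisibility at $p$:

\begin{cor}
Let $n\geq n_0(p,e,j,r)$, and let $X\subset\bbP^n$ be a complete intersection
of $r$ hypersurfaces, none of which has degree divisible by $p^{e+1}$. Then
$X$ contains a $j$-dimensional subvariety of degree prime to $p$. \qed
\end{cor}

\section{Remarks}

\subsection{}\label{exact}
Theorems \ref{two} and \ref{curves} are optimal for many degrees. To see
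this, we adapt to characteristic $p$ the argument of Koll\'ar and van Geemen
\cite{BCC}, in the form given to it by Paulsen \cite{Pa}. The only point
that needs care is to bound inseparable degrees. In this subsection $k$ is
uncountable and algebraically closed, $m=n-1\geq3$, and $\kappa=m!\,(3m)^m$.

\begin{prop}\label{lower}
Let $q$ be a power of a prime $\ell>m$, where $\ell=p$ is allowed. If
$q\mid d$ and $d\geq\kappa q^m$, then $q$ divides $I_1(X)$ for a very general
hypersurface $X\subset\bbP^n$ of degree $d$.
\end{prop}

\begin{proof}
Let $Y$ be a smooth projective variety of dimension $m$. Let $L$ be a line
bundle on $Y$ whose sections separate all subschemes of length $m+1$, and
whose degree on every curve is divisible by $q$. Then $m+2$ general sections
of $L$ define a finite morphism $\psi:Y\to\bbP^n$, and the cycle $\psi_*[Y]$
is a hypersurface of degree $L^m$. We claim that every curve $C$ on it has
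degree divisible by $q$.

The curvilinear subschemes of length $m+1$ in $Y$ form a family of dimension
$m(m+1)$. Contracting a given one to a point means that a matrix of size
$(m+2)\times(m+1)$ has rank at most one. This is a condition of codimension
$m(m+1)$ on the sections. So $\psi$ contracts only finitely many of them. Let
$\tilde C\subset Y$ be an integral curve mapping onto $C$. The general fibres
of $\tilde C\to C$ are curvilinear, so this map has degree $t\leq m$. Since
$L\cdot\tilde C=t\deg C$ and $\ell>m$, the claim follows.

We use two pairs $(Y,L)$. The first is $(\bbP^m,\Oh(q))$, with $L^m=q^m$. For
the second, let $(J,\theta)$ be the Jacobian of a very general curve of genus
$m$. It is ordinary, and $\End J=\bbZ$ by \cite{Ko}. Take an \'etale isogeny
$Y\to J$ with kernel $\bbZ/q$, and let $M$ be the pullback of $\theta$. To a
curve $\tilde C\subset Y$ and the bundle $M$ one attaches an endomorphism of
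$Y$, which factors through the polarization $Y\to Y^\vee$ and has trace
$\pm2M\cdot\tilde C$ \cite{Ma}. Since $\End Y=\bbZ$, it is multiplication by
an integer $a$, and so $M\cdot\tilde C=m|a|$. The polarization kills
$\bbZ/q$, so $q\mid a$. The bundle $L=M^{\tensor 3m}$ is a product of $m$ very
ample bundles, and therefore separates subschemes of length $m+1$. It has
$L^m=\kappa q$.

As $\kappa$ is prime to $q$ and $d\geq\kappa q^m$, the integer $d$ is a
non-negative integral combination of $q^m$ and $\kappa q$. So a union of
copies of our two hypersurfaces has degree $d$, and all its curves have
degree divisible by $q$. Every curve on a very general $X$ specializes to a
$1$-cycle of the same degree on this union.
\end{proof}

\begin{cor}
Let $n\geq2p$. There is a set of degrees $d$ of positive density for which a
very general hypersurface $X\subset\bbP^n$ of degree $d$ has $I_1(X)=d/p$.
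\end{cor}

\begin{proof}
Take $d=pd'$, where $d'$ is prime to $m!$ and every prime power $q\mid d'$
satisfies $\kappa q^m\leq d$. These integers have positive density by
\cite[\S4]{Pa}. Now $d'$ divides $I_1(X)$ by Proposition \ref{lower}, and
$I_1(X)$ divides $d'$ by Theorem \ref{curves}.
\end{proof}

Proposition \ref{lower} also gives $I_1(X)=d$ in every characteristic, for a
set of degrees of positive density prime to $m!$. By Theorem \ref{curves}, no
argument that is valid in all characteristics can reach a degree with a prime
factor at most $n/2$.

\subsection{}
Our cycles appear on the generic hypersurface after a purely inseparable
extension of its field of definition. Among such cycles, the factor $2$ in
Theorem \ref{two} is optimal in every even degree.

\begin{prop}
Let $X\subset\bbP^n$ be the generic hypersurface of degree $d$, with
$n\geq 3$. Then $I_1(X_K)=d$. If $p\mid d$ and $2p\leq n\leq p^2$, then
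$I_1(X_{K^\perf})=d/p$.
\end{prop}

\begin{proof}
The universal hypersurface over the affine space of forms is a vector bundle
over $\bbP^n$. So the Chow groups of its generic fibre are generated by powers
of the hyperplane class, and $I_1(X_K)=d$. A purely inseparable extension can
change only the $p$-part of $I_1$. In view of Theorem \ref{curves}, it remains
to show that $v_p(I_1(X_{K^\perf}))\geq v_p(d)-1$.

Take $d$ linear forms with independent indeterminate coefficients, permuted
by the symmetric group $\mathfrak S_d$. Let $k'$ be the perfect closure of
the field of invariants. The product of the forms defines a hypersurface
$X_0$ over $k'$. Let $C\subset X_0$ be an integral curve over $k'$. Each
geometric component of $C$ lies on exactly $i$ of the $d$ hyperplanes, for
some fixed $i$ with $1\leq i\leq n-1$. The Galois group permutes the sets of
$i$ hyperplanes transitively, so $\binom di$ divides $\deg C$. Now $d$ divides
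$i\binom di$, and $v_p(i)\leq1$ because $i<p^2$. Hence
$v_p(\deg C)\geq v_p(d)-1$, and we conclude by Lemma \ref{specialize}.
\end{proof}

\subsection{}
Two points are left open. We do not know whether the factor $2$ is the only
correction needed for threefolds. Also, the bound $n_0$ in Theorem
\ref{general} is an iterated exponential in $e$, and already for $e=r=j=1$ it
is much larger than the bound $2p$ of Theorem \ref{curves}.

\begin{questions}\leavevmode
\begin{enumerate}
\item Let $X\subset\bbP^4$ be a very general hypersurface of degree $d\geq6$
in characteristic $p$. Is $I_1(X)=d$, except when $p=2$ and $d$ is even, and
is $I_1(X)=d/2$ in that case?
\item Let $q$ be a power of $p$ dividing $d$, and let $n\geq(j+1)q$. Does
every hypersurface of degree $d$ in $\bbP^n$ carry a $j$-cycle of degree
$d/q$?
\end{enumerate}
\end{questions}

\end{document}
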